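# A short proof of the classification of irreducible restrictions of spin representations to imprimitive subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a Schur double cover of a symmetric or alternating group, and let $L$ be a faithful irreducible $G$-module in odd characteristic which is not basic. Kleshchev, Morotti and Tiep have determined the subgroups with imprimitive image on which $L$ is irreducible. We give a short proof of their theorem. A few identities between sums of $3$-cycles replace the cohomology, the decomposition numbers and the machine calculations of the original argument.

## 1. Introduction

Let $\mathbb F$ be an algebraically closed field of characteristic $p$. The Aschbacher–Scott approach to maximal subgroups of finite classical groups [A, Sc] requires knowing when an irreducible representation of an almost quasi-simple group stays irreducible on a subgroup. For $S_n$ and $A_n$ the answer is due to Saxl [Sa] when $p=0$. It is given in [BK1, KS] for $p>3$ and in [KMT1] for $p=2,3$.

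Here we consider the double covers. The group $\hat S_n$ has generators $z,t_1,\dots,t_{n-1}$, where $z$ is central and
$$z^2=t_i^2=1,\qquad t_it_{i+1}t_i=t_{i+1}t_it_{i+1},\qquad t_it_j=zt_jt_i\quad(|i-j|>1).$$
Let $\pi:\hat S_n\to S_n$ send $t_i$ to $(i,i+1)$, and put $\hat K=\pi^{-1}(K)$ for $K\le S_n$. Let $G=\hat S_n$ or $\hat A_n$, with $n\ge5$.

**Problem 1.** Find all subgroups $H<G$ and faithful irreducible $\mathbb FG$-modules $L$ for which $L{\downarrow}_H$ is irreducible.

For $p=0$, Kleidman and Wales [KW] treated maximal and quasi-simple subgroups. For $p=2$ there are no such modules, so we assume $p>2$.

The modules $L$ are labelled by the set $\mathscr{RP}_p(n)$ of restricted $p$-strict partitions of $n$. Let $a_p(\lambda)\in\{0,1\}$ be the parity of $n$ minus the number of parts of $\lambda$ prime to $p$. If $a_p(\lambda)=0$, then $\lambda$ labels one $\hat S_n$-module $D(\lambda;0)$ and two $\hat A_n$-modules $E(\lambda;\pm)$. If $a_p(\lambda)=1$, it labels $D(\lambda;\pm)$ and $E(\lambda;0)$. Basic and second basic modules are recalled in §3.3.

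Kleshchev and Tiep settled the case where $\pi(H)$ is primitive. We need the following part of their result.

**Theorem A** ([KT1, Theorem B], as listed in [KMT2, Theorem A]). *Let $L$ be non-basic with label $\lambda$, and let $\pi(H)$ be primitive and not contain $A_n$. Then $L{\downarrow}_H$ is irreducible exactly in these cases:*

(i) *$G=\hat A_n$, $L$ is second basic, and $(n,\pi(H))$ is $(6,A_5)$ with $p=3$, or $(7,L_2(7))$ with $p=3$, or $(8,AGL_3(2))$ with $p\ne7$, or $(12,M_{12})$ with $p\neq3,11$;*

(ii) *$G=\hat S_n$, $p>5$, and $(\lambda,\pi(H))$ is $((3,2),\mathbb Z_5\rtimes\mathbb Z_4)$ or $((3,2,1),S_5)$.*

We call a subgroup of $S_n$ imprimitive if it is not primitive, so intransitive subgroups are included. Phillips [P] studied Young subgroups for $p>3$. The general imprimitive case, for non-basic $L$, is the main theorem of Kleshchev, Morotti and Tiep [KMT2].

To state it, write $S_{\mu_1,\dots,\mu_r}$ for a Young subgroup, $A_{\mu_1,\dots,\mu_r}$ for its intersection with $A_n$, and $W_{a,b}=S_a\wr S_b$. The sets $\mathtt{JS}^{(0)}\subseteq\mathtt{JS}$ of Jantzen–Seitz partitions are defined in §3.2.

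**Theorem B** ([KMT2, Theorem B]). *Let $L$ be a non-basic faithful irreducible $\mathbb FG$-module with label $\lambda$, and let $H\le G$ have imprimitive image $\pi(H)$. Then $L{\downarrow}_H$ is irreducible exactly in the following cases, with $H$ taken up to conjugacy in $\hat S_n$:*

(i) *$H=\hat S_{n-1,1}\cap G$, and either $\lambda\in\mathtt{JS}^{(0)}$, or $\lambda\in\mathtt{JS}$ and $L=D(\lambda;\pm)$ or $E(\lambda;\pm)$;*

(ii) *$G=\hat S_n$, $H=\hat A_{n-1,1}$, $\lambda\in\mathtt{JS}^{(0)}$ and $L=D(\lambda;\pm)$;*

(iii) *$H=\hat S_{n-2,2}\cap G$ and $\lambda\in\mathtt{JS}^{(0)}$;*

(iv) *$H=\hat S_{n-2,1,1}\cap G$, $\lambda\in\mathtt{JS}^{(0)}$, and $L=D(\lambda;\pm)$ or $E(\lambda;\pm)$;*

(v) *$G=\hat S_n$, $H=\hat A_{n-2,2}$, $\lambda\in\mathtt{JS}^{(0)}$ and $L=D(\lambda;\pm)$;*

(vi) *$L$ is second basic, $n=2b$, $p\mid n-1$, and one of the following holds:*

- (a) *$G=\hat S_n$ and $H=\hat W_{2,b}$ or $\hat W_{b,2}$;*
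- (b) *$G=\hat S_n$ and $H$ is one of the two subgroups of index $2$ in $\hat W_{b,2}$ that contain $\pi^{-1}(A_b\times A_b)$ and differ from $\hat S_{b,b}$;*
- (c) *$G=\hat A_n$ and $H=\hat W_{b,2}\cap\hat A_n$;*

(vii) *the case appears in Table I or Table II.*

| $L$ | $\dim L$ | $G$ | $H$ | $p$ |
|---|---|---|---|---|
| $D((3,2,1);\pm)$ | 4 | $\hat S_6$ | $\hat W_{3,2}$ or $\hat W_{2,3}$ | $\ge7$ |
| $E((3,2,1);0)$ | 4 | $\hat A_6$ | $\hat W_{3,2}\cap\hat A_6$ | $\ge7$ |
| $D((4,3,2,1);0)$ | 96 | $\hat S_{10}$ | $\hat W_{5,2}$ | $\ge7$ |
| $E((4,3,2,1);\pm)$ | 48 | $\hat A_{10}$ | $\hat W_{5,2}\cap\hat A_{10}$ | $\ge7$ |

Table I: exceptional restrictions to wreath products.

| $L$ | $\dim L$ | $G$ | $\pi(H)$ | $p$ |
|---|---|---|---|---|
| $D((3,2,1);\pm)$ | 4 | $\hat S_6$ | $\mathbb Z_5\rtimes\mathbb Z_4<S_{5,1}$ | $\ge7$ |
| $D((3,2,1);\pm)$ | 4 | $\hat S_6$ | a transitive subgroup of $W_{3,2}$ meeting $S_{3,3}$ in $A_{3,3}$ | $\ge7$ |
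| $D((3,2,1);\pm)$ | 4 | $\hat S_6$ | $W_{2,2}\times S_2$ | $\ge5$ |
| $E((4,2,1);\pm)$ | 6 | $\hat A_7$ | $A_5$, primitive in $S_{6,1}$ | $3$ |

Table II: exceptional restrictions to smaller subgroups.

Our purpose is to give a short proof of Theorem B. If $L{\downarrow}_H$ is irreducible, every element of the group algebra commuting with $H$ is a scalar on $L$. Differences of conjugates of such an element therefore annihilate $L$, and we analyse the resulting relations directly.

1. A relation on six points forces $L$ to be basic (Proposition 4.6). This removes most maximal imprimitive subgroups.
2. A weaker relation forces $L$ to be basic or $\lambda\in\mathtt{JS}^{(0)}$ (Proposition 4.5). The latter says that the last Jucys–Murphy element acts as zero.
3. For $W_{2,b}$, a count of matchings shows that the product of two disjoint copies of the six-point element annihilates $L$. This identifies $L$ (Proposition 5.2).
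4. For $W_{b,2}$, two central elements control the restriction to $S_{b+1}$, which again identifies $L$ (Proposition 5.3).

Apart from Theorem A, which [KMT2] also uses, we quote only standard facts on branching and on spin characters. They are stated in Sections 2 and 3 and where needed in Section 6. We do not use group cohomology, the composition factors of two-row modules, the classification for almost quasi-simple $H$, or a computer.

Several ideas come from earlier work. Taking differences of conjugates is a concrete form of the method of [BK1, KS, KT1, KMT2], where maps from permutation modules to $\operatorname{End}_{\mathbb F}(L)$ are tested on polytabloids. Proposition 4.6 corresponds to [KT1, Theorem 7.2] for $p>3$ and to a machine calculation in [KMT2] for $p=3$. Lemma 4.4 is close to [P, Lemma 3.13]. Products of two $3$-cycles are also used in [KMT2], where they are evaluated by computer. In §6.2 we follow [KMT2] in using the Sergeev superalgebra, a character comparison on a diagonal subgroup, and Goursat's lemma. The new ingredients are the proofs of the four steps above.

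## 2. Generalities

### 2.1. Notation

Let $\Omega=\{1,\dots,n\}$ and $\mathcal T_n=\mathbb F\hat S_n/(z+1)$, a superalgebra in which the $t_i$ are odd. For $K\le S_n$, let $\mathcal T_K$ be the span of $\hat K$. For $X\subseteq\Omega$, let $\mathcal T_X$ be the subalgebra attached to the symmetric group on $X$.

Since $z$ acts as $-1$, irreducibility of $L{\downarrow}_H$ depends only on $K=\pi(H)$, and we write $L{\downarrow}_K$. If this module is irreducible, then $(\dim L)^2\le|K|$. We put $[x,y]=xy-yx$ and $\{x,y\}=xy+yx$. A *multiple* of a supermodule is a direct sum of copies of it.

### 2.2. Supermodules

See [K, Chapter 12] for the following facts. An irreducible supermodule has type $\mathtt M$ if it is irreducible as a module. Otherwise it has type $\mathtt Q$ and is a sum of two irreducible modules. The outer product $V\boxtimes U$ of irreducible supermodules is irreducible unless both have type $\mathtt Q$, in which case it is a sum of two isomorphic irreducibles. Its irreducible constituent $V\circledast U$ has type $\mathtt M$ exactly when the types of $V$ and $U$ agree.

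The irreducible $\mathcal T_n$-supermodules are the $D(\lambda)$ with $\lambda\in\mathscr{RP}_p(n)$. If $a_p(\lambda)=0$, then $D(\lambda)=D(\lambda;0)$ has type $\mathtt M$. Otherwise $D(\lambda)=D(\lambda;+)\oplus D(\lambda;-)$, and the summands differ by the sign character. The even and odd parts of $D(\lambda)$ are the modules $E(\lambda;\varepsilon)$.

Call an irreducible supermodule *tight* on a graded subalgebra if its restriction is irreducible, or if it has type $\mathtt Q$ and its restriction has exactly two composition factors, both of type $\mathtt M$. Tight on $K$ means tight on $\mathcal T_K$.

**Lemma 2.1.** *Let $D=D(\lambda)$ and $K\le S_n$.*

(i) *$D(\lambda;0){\downarrow}_K$ is irreducible if and only if $D{\downarrow}_K$ is irreducible of type $\mathtt M$. Also, $D(\lambda;\pm){\downarrow}_K$ is irreducible if and only if $D$ is tight on $K$.*

(ii) *If $K\not\le A_n$, then $E(\lambda;\varepsilon){\downarrow}_{K\cap A_n}$ is irreducible if and only if $D{\downarrow}_K$ is.*

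(iii) *If $D$ is tight on $K$, then $D{\downarrow}_K$ is a multiple of an irreducible supermodule, and every even element of $\mathcal T_n$ commuting with $\hat K$ is a scalar on $D$.*

*Proof.* For (i), count ungraded composition factors. For (ii), choose an odd $g\in\hat K$. Then $V\mapsto V\oplus gV$ is a bijection from the submodules of $D_{\bar0}{\downarrow}_{K\cap A_n}$ to the subsupermodules of $D{\downarrow}_K$.

Part (iii) is Schur's lemma when $D{\downarrow}_K$ is irreducible. Otherwise both $D(\lambda;\pm){\downarrow}_K$ are irreducible. They are isomorphic, since a supermodule is unchanged by the sign twist. An even element acts on the two in the same way. ∎

In particular, if $L{\downarrow}_H$ is irreducible and $\pi(H)\le K\not\le A_n$, then $D(\lambda)$ is tight on $K$.

**Lemma 2.2.** *Let $V$ be an irreducible $\mathcal T_m$-supermodule and $U$ an irreducible supermodule over a superalgebra $\mathcal B$. If $V\circledast U$ is tight on $\mathcal T_K\otimes\mathcal B$, then $V$ is tight on $K$.*

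*Proof.* Let $V{\downarrow}_K$ have $x$ composition factors of type $\mathtt M$ and $y$ of type $\mathtt Q$. If $U$ has type $\mathtt M$, tensoring with $U$ preserves these numbers and the type. If $U$ has type $\mathtt Q$, the restriction of $V\boxtimes U$ has $x$ factors of type $\mathtt Q$ and $2y$ of type $\mathtt M$. Tightness then gives $x+y=1$ for $V$ of type $\mathtt M$, and $x+2y=2$ for $V$ of type $\mathtt Q$. ∎

## 3. Irreducible spin modules

### 3.1. Twisted group algebras

The transpositions have lifts $t_{ij}\in\mathcal T_n$ with $t_{i,i+1}=t_i$ and
$$t_{ji}=-t_{ij},\qquad t_{ij}^2=1,\qquad gt_{ij}g^{-1}=\operatorname{sgn}(g)\,t_{g(i)g(j)}\quad(g\in\hat S_n);\tag{3.1}$$
see [K, §13.1]. So conjugation simply permutes the subscripts in an even expression. For distinct $i,j,k$, put
$$\tau_{ijk}=1+t_{ij}t_{jk}+t_{jk}t_{ij},\qquad\theta_{ijk}=t_{ij}+t_{jk}+t_{ki}.$$
The element $\tau_{ijk}$ is the sum of a subgroup of order $3$. It depends only on $J=\{i,j,k\}$, and we also write it as $\tau_J$. From (3.1),
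$$\tau_J^2=3\tau_J,\qquad\theta_{ijk}=t_{ij}\tau_{ijk}=\tau_{ijk}t_{ij},\qquad\{t_{ij},t_{ik}\}=1-\tau_{ijk}.\tag{3.2}$$

Let $\zeta_X$ be the sum of the $\tau_J$ over all triples $J\subseteq X$. Put
$$M_i=\sum_{j\ne i}t_{ji},\qquad m_k=\sum_{j<k}t_{jk},\qquad P_k=m_1^2+\dots+m_k^2.$$
The $m_k$ are the Jucys–Murphy elements. Their squares commute, and symmetric polynomials in $m_1^2,\dots,m_k^2$ are central in $\mathcal T_k$. By (3.2),
$$m_k^2=\binom k2-\sum_{i<j<k}\tau_{ijk},\qquad P_k=\binom{k+1}3-\zeta_{\{1,\dots,k\}}.\tag{3.3}$$

### 3.2. Branching rules

Let $\ell=(p-1)/2$ and $I=\{0,\dots,\ell\}$. The columns of a Young diagram have residues $0,1,\dots,\ell,\dots,1,0$, repeated periodically. We use the signature rule of [K, §22.1], which defines $\varepsilon_r,\varphi_r,\tilde e_r,\tilde f_r$ for $r\in I$. The set $\mathtt{JS}^{(r)}$ consists of the $\lambda$ with $\varepsilon_r(\lambda)=1$ and all other $\varepsilon_s(\lambda)=0$, and $\mathtt{JS}=\bigcup_r\mathtt{JS}^{(r)}$.

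The eigenvalues of $m_k^2$ are among the distinct scalars $q_r=r(r+1)/2$, $r\in I$. A *weight* of a supermodule is a tuple $(r_1,\dots,r_n)$ such that $(q_{r_1},\dots,q_{r_n})$ is a joint eigenvalue of the $m_k^2$. Every weight of $D(\lambda)$ is an ordering of the residues of $\lambda$, and this multiset determines the block. Let $\operatorname{Res}_r$ be the generalized $q_r$-eigenspace of $m_n^2$, viewed as a $\mathcal T_{n-1}$-supermodule. Let $\operatorname{Ind}_r$ be the adjoint functor.

The following facts are in [BK2] and [K, Chapters 19–22]; see also [KT2, §2]. Here $(a_{rs})$ is the Cartan matrix of type $A^{(2)}_{2\ell}$. Its off-diagonal entries are $0$ for $|r-s|>1$ and $-1$ for $|r-s|=1$, except that $a_{01},a_{\ell-1,\ell}\le-2$.

**(B1)** If $\varepsilon_r(\lambda)>0$, then $\operatorname{Res}_rD(\lambda)$ consists of $1+\delta_{r\ne0}\,a_p(\lambda)$ copies of a supermodule with head and socle $D(\tilde e_r\lambda)$. This supermodule contains $D(\tilde e_r\lambda)$ exactly $\varepsilon_r(\lambda)$ times, and it is irreducible if $\varepsilon_r(\lambda)=1$. We have $a_p(\tilde e_r\lambda)=a_p(\lambda)$ if and only if $r=0$.

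**(B2)** The largest $k$ with $\operatorname{Res}_r^kD(\lambda)\ne0$ is $\varepsilon_r(\lambda)$, and the largest $k$ with $\operatorname{Ind}_r^kD(\lambda)\ne0$ is $\varphi_r(\lambda)$.

**(B3)** If $\varepsilon_s(\lambda)>0$, then $\varepsilon_s(\tilde e_s\lambda)=\varepsilon_s(\lambda)-1$, and $0\le\varepsilon_r(\tilde e_s\lambda)-\varepsilon_r(\lambda)\le-a_{rs}$ for $r\ne s$. For $p=3$, every $\lambda$ satisfies $(\varphi_0-\varepsilon_0)+2(\varphi_1-\varepsilon_1)=1$.

**(B4)** The Serre relations hold in the Grothendieck group. Consequently, if $\varepsilon_r(\lambda)=1$, $\varepsilon_s(\lambda)=0$ and $a_{rs}\ge-1$, then no weight of $D(\lambda)$ ends in $(r,s,r)$.

By (B1), $D(\lambda){\downarrow}_{S_{n-1}}$ is a multiple of an irreducible supermodule exactly when $\lambda\in\mathtt{JS}$. In that case $m_n^2=P_n-P_{n-1}$ is a scalar on $D(\lambda)$. The next lemma is also standard, and we include the short proof.

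**Lemma 3.4.** *Put $x=m_{n-1}$, $y=m_n$ and $t=t_{n-1}$.*

(i) *If $y^2$ is a scalar $q$ on a space stable under $x,y,t$, then $(x^2-q)^2=x^2+q$ on that space.*

(ii) *For $r\ne0$, $y^2$ is a scalar on $\operatorname{Res}_rD(\lambda)$ if and only if $\varepsilon_r(\lambda)\le1$.*

(iii) *If $y^2\ne0$ on $\operatorname{Res}_0D(\lambda)$, then $\varepsilon_0(\lambda)\ge3$.*

*Proof.* We have $y=t-txt$ and $xy=-yx$. Hence $tx^2-y^2t=x-y=x^2t-ty^2$. In (i) this gives $t(x^2-q)=(x^2-q)t=x-y$, and we square.

In (ii), the "if" part follows from (B1). If $\varepsilon_r(\lambda)\ge2$, the joint generalized $(q_r,q_r)$-eigenspace of $(x^2,y^2)$ is non-zero. It is stable under $x,y,t$, because $x^2+y^2$ and $x^2y^2$ commute with $t$. If $y^2$ were scalar on it, (i) would give $2q_r=0$.

In (iii), let $V=\operatorname{Res}_0D(\lambda)$, on which $y$ is a nilpotent odd endomorphism. For $k=0,1,2$, the quotient $y^kV/y^{k+1}V$ is a non-zero image of $V$, so it contains $D(\tilde e_0\lambda)$. ∎

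### 3.3. Basic and second basic modules

Write $n=ap+c$ with $0<c\le p$. The basic label is $\alpha_n=(p^a,c)$ if $c<p$, and $\alpha_n=(p^a,p-1,1)$ if $c=p$. The second basic label $\beta_n$ is $(n-1,1)$, $(p-2,2)$, $(p-2,2,1)$ or $\alpha_{n-1}+(1)$, according as $n<p$, $n=p$, $n=p+1$ or $n>p+1$; see [KT2, Theorem 3.6]. For $n\ge5$, the signature rule gives $\beta_n\in\mathtt{JS}^{(0)}$ if $p\mid n-1$, and $\tilde e_0\beta_n=\alpha_{n-1}$ if $p\nmid n(n-1)$.

The quotient of $\mathcal T_n$ by the relations $\tau_J=0$ is a Clifford superalgebra, possibly degenerate, and its only irreducible supermodule is $D(\alpha_n)$. Thus *$D(\lambda)$ is basic if and only if one, and hence every, $\tau_J$ annihilates it.*

Characters of supermodules vanish off the lifts of permutations of odd order [St, §7]. For such a permutation $g$, we evaluate characters on its lift of odd order. Let $\phi(g)$ be the value of the complex basic character divided by its degree. It is non-zero, and it is multiplicative on permutations with disjoint supports [St, §3]. By ordinary branching, the complex second basic character is proportional to $\phi(g)(\operatorname{fix}g-2)$.

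If $n=2b$ and $p\mid n-1$, then $p\nmid b(b-1)$, and the results of Wales [W] give the following Brauer characters.

| supermodule | Brauer character | type |
|---|---|---|
| $D(\alpha_b)$ | $2^{\lfloor b/2\rfloor}\phi(g)$ | $\mathtt Q$ iff $b$ is even |
| $D(\beta_b)$ | $2^{\lfloor(b-1)/2\rfloor}\phi(g)(\operatorname{fix}g-2)$ | $\mathtt Q$ iff $b$ is odd |
| $D(\beta_n)$ | $2^{b-1}\phi(g)(\operatorname{fix}g-4)$ | $\mathtt Q$ |

Table III: the case $n=2b\equiv1\pmod p$.

## 4. Special elements and reduction lemmas

In this section $D=D(\lambda)$ with $\lambda\in\mathscr{RP}_p(n)$. The annihilator of $D$ is stable under conjugation, so a relation on $D$ persists when its subscripts are permuted. For an even element $x$, put $\Delta_{ij}x=x-t_{ij}xt_{ij}$.

### 4.1. A quadratic relation

**Lemma 4.1.** *Let $n\ge3$. Then $\lambda\in\mathtt{JS}^{(0)}$ if and only if all $M_i$ annihilate $D$. In that case:*

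(i) *$D{\downarrow}_{S_{n-1}}$ is irreducible, $m_{n-1}^2=1$ on $D$, and $\tilde e_0\lambda\in\mathtt{JS}^{(1)}$;*

(ii) *$m_n^2,m_{n-1}^2,\dots,m_{k+1}^2$ act as the squares of the Jucys–Murphy elements of $\mathcal T_{\{k+1,\dots,n\}}$, with the points taken in decreasing order. In particular, the set of weights of $D$ is closed under reversal.*

*Proof.* If $\lambda\in\mathtt{JS}^{(0)}$, then $M_n=m_n$ is a nilpotent odd endomorphism of the irreducible supermodule $D{\downarrow}_{S_{n-1}}$. So it is zero.

Conversely, $M_{n-1}=0$ reads $t_{n-1}=m_{n-1}$. Hence $D{\downarrow}_{S_{n-1}}$ is irreducible and $m_{n-1}^2=1$. As $m_n=0$, we get $\lambda\in\mathtt{JS}^{(0)}$, and Lemma 3.4(ii) gives $\tilde e_0\lambda\in\mathtt{JS}^{(1)}$. Finally, $M_k=0$ reads $m_k=-\sum_{j>k}t_{jk}$, which proves (ii). ∎

Put $f_{ij}=n-\sum_{k\ne i,j}\tau_{ijk}$. Since $t_{kj}-t_{ki}=t_{ij}-\theta_{ijk}$, we have
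$$M_j-M_i=t_{ij}f_{ij},\tag{4.2}$$
and therefore
$$t_{12}f_{12}+t_{23}f_{23}+t_{31}f_{31}=0.\tag{4.3}$$

**Lemma 4.4.** *Let $n\ge3$. If $f_{12}$ is a scalar on $D$, then $D$ is basic or $\lambda\in\mathtt{JS}^{(0)}$. This applies when $m_n^2$ and $m_{n-1}^2$ are both scalars on $D$.*

*Proof.* All $f_{ij}$ act as one scalar $f$, and (4.3) gives $f\theta_{123}=0$. If $f\ne0$, then $D$ is basic.

If $f=0$, all $M_i$ act as one operator $M$ by (4.2). By (3.1), $M$ anticommutes with every $t_{ij}$, and hence with itself. So $\ker M$ is a non-zero subsupermodule, and $M=0$.

For the last assertion, use (3.3) and
$$n-f_{12}=\zeta_\Omega-\zeta_{\Omega\setminus\{1\}}-\zeta_{\Omega\setminus\{2\}}+\zeta_{\Omega\setminus\{1,2\}}.\qquad∎$$

**Proposition 4.5.** *Let $n\ge5$ and $v=\Delta_{12}\Delta_{34}f_{13}=f_{13}-f_{14}-f_{23}+f_{24}$. If $v$ annihilates $D$, then $D$ is basic or $\lambda\in\mathtt{JS}^{(0)}$.*

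*Proof.* We compute with operators on $D$. As $v=0$, the operator $g_i=\frac12(f_{ij}+f_{ik}-f_{jk})$ does not depend on $j,k$. We have $f_{ij}=g_i+g_j$, and conjugation permutes the $g_i$.

We first show that the $g_i$ commute. The element $M_j$ anticommutes with $M_i-t_{ji}$, so $\{M_i,M_j\}=\{t_{ji},M_j\}=-f_{ij}$. Thus $v=0$ says that $M_2-M_1$ anticommutes with $M_4-M_3$. Each factor of $f_{12}=t_{12}(M_2-M_1)$ now anticommutes with each factor of $f_{34}=t_{34}(M_4-M_3)$. Hence $[g_1+g_2,g_3+g_4]=0$.

Three vectors whose pairwise sums vanish are all zero. Applying this to the $[g_1+g_2,g_k]$ for $k=3,4,5$ gives $[g_1+g_2,g_5]=0$. Applying it to the $[g_k,g_5]$ for $k=1,2,3$ gives $[g_1,g_5]=0$.

Let $w$ be a common eigenvector of the $g_i$, with eigenvalues $\gamma_i$. By (4.3),
$$(\gamma_1+\gamma_2)t_{12}w+(\gamma_2+\gamma_3)t_{23}w+(\gamma_3+\gamma_1)t_{31}w=0.$$
Suppose $\gamma_1,\gamma_2,\gamma_3$ are not all equal. Then the three vectors $t_{ij}w$ lie in distinct common eigenspaces. So the three coefficients vanish, and $\gamma_1=\gamma_2=\gamma_3=0$, a contradiction.

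Thus all $\gamma_i$ are equal. The common eigenspace is then a subsupermodule, so it is $D$. Now apply Lemma 4.4. ∎

### 4.2. A cubic relation

**Proposition 4.6.** *Let $n\ge6$ and $u=\Delta_{12}\Delta_{34}\Delta_{56}\tau_{135}$. If $u$ annihilates $D$, then $D$ is basic.*

*Proof.* For $a\ge5$, put $y_a=\Delta_{12}\Delta_{34}\tau_{a13}$. By (3.2),
$$y_a=-\{\theta_{a12},\theta_{a34}\}=-t_{12}t_{34}[\tau_{a12},\tau_{a34}].$$
Since $u=y_5-y_6$, the operator $c(Q,Q')=[\tau_{\{a\}\cup Q},\tau_{\{a\}\cup Q'}]$ on $D$ does not depend on $a$. Here $Q,Q'$ are disjoint pairs not containing $a$. We show that it is zero.

Put $c=c(12,34)$, $F=\{1,2,5,6\}$ and $d=\tau_{512}-\tau_{612}$. Then $dt_{12}=t_{51}+t_{16}+t_{62}+t_{25}$, and squaring gives $d^2=\zeta_F$.

For $a=5,6$, the relation $\tau_{a12}^2=3\tau_{a12}$ gives $\{\tau_{a12},c\}=[\tau_{a12}^2,\tau_{a34}]=3c$. So $\{d,c\}=0$. As $[d,\tau_{534}]=c$, we obtain $[\zeta_F,\tau_{534}]=\{d,c\}=0$. By symmetry,
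$$0=[\zeta_F,\tau_{a34}]=\sum_{Q\subset F\setminus\{a\}}c(Q,34)\qquad(a\in F).$$
Add the equations for $a=5,6$ and subtract those for $a=1,2$. This gives $c(12,34)=c(56,34)$.

Therefore, for three disjoint pairs, $c(Q_1,Q_2)$ is unchanged on swapping $Q_1$ with $Q_3$, and it changes sign on swapping $Q_1$ with $Q_2$. These two transpositions are conjugate, so $c=0$.

Thus every $y_a$ annihilates $D$, and so does $v=-\sum_{a\ge5}y_a$. By Proposition 4.5 we may assume $\lambda\in\mathtt{JS}^{(0)}$. Then $D{\downarrow}_{S_{n-1}}$ is irreducible with label in $\mathtt{JS}^{(1)}$, and it is still annihilated by the $y_a$. Proposition 4.5, applied to $n-1$, shows that it is basic. Hence so is $D$. ∎

### 4.3. Jantzen–Seitz partitions of residue $0$

In this subsection $n\ge5$, $\lambda\in\mathtt{JS}^{(0)}$ is non-basic, and $\lambda''=\tilde e_1\tilde e_0\lambda$.

**Lemma 4.7.**

(i) *$\lambda$ ends in $(2,1)$ or $(p-1,1)$. One obtains $\lambda''$ by deleting the last part and lowering the previous one by $1$.*

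(ii) *$\varepsilon_0(\lambda'')\ge3$ if $p=3$, and $\varepsilon_0(\lambda''),\varepsilon_2(\lambda'')\ge1$ if $p>3$. Moreover, $\lambda''$ is neither basic nor in $\mathtt{JS}$.*

(iii) *If $n\in\{5,6,8,10\}$, then $\lambda$ is $(3,2,1)$ with $p\ge5$, or $(5,2,1)$ with $p=7$, or $(4,3,2,1)$.*

*Proof.* The last part of a restricted partition is less than $p$, and the last node of the last row is normal. Applying this to $\lambda$ and to $\tilde e_0\lambda\in\mathtt{JS}^{(1)}$ gives (i).

For (iii), the non-basic partitions allowed by (i) are $(4,3,2,1)$ and those of the form $(c,2,1)$ with $c=3,5,7$. In the latter case the last node of the first row is normal unless $(c,p)$ is as stated.

For (ii), the supermodule $D(\tilde e_0\lambda)$ is non-basic, its label is not in $\mathtt{JS}^{(0)}$, and $m_{n-1}^2=1$ on it. By Lemma 4.4, $X=m_{n-2}^2$ is not a scalar on it, and hence not on $D(\lambda'')$. By Lemma 3.4(i), $X(X-3)=0$. Since $q_2=3$, this proves (ii) for $p>3$. For $p=3$, use Lemma 3.4(iii). ∎

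Let $k=3$ if $p>3$, and $k=5$ if $p=3$. Let $\eta\in\mathcal T_{\{n-k+1,\dots,n\}}$ be the idempotent of the block of $(k-1,1)$, whose residues are one $1$ and $k-1$ zeros. This block does not contain $\alpha_k$, so $\eta$ annihilates basic supermodules.

**Lemma 4.8.** *Suppose that all composition factors of the $\mathcal T_{n-k}$-supermodule $\eta D$ are basic. Then $\lambda=(3,2,1)$, or $p\mid n-1$ and $\lambda=\beta_n$.*

*Proof.* By Lemma 4.1(ii), $\eta D$ contains $\operatorname{Res}_0^{k-2}\operatorname{Res}_1\operatorname{Res}_0D$. By Lemma 4.7(ii), it therefore has the composition factor $D(\tilde e_0^{k-2}\lambda'')$. Thus $\lambda''=\tilde f_0^{k-2}\alpha_{n-k}$.

Let $p=3$. Then $\varphi_0(\alpha_{n-5})\ge3$, which forces $\alpha_{n-5}=(3^a,2)$. Hence $\lambda''=(4,3^a,1)$ and $\lambda=(4,3^a,2,1)=\beta_n$, with $n=3a+7$.

Let $p>3$. By (B3), $\varepsilon_2(\alpha_{n-3})\ge\varepsilon_2(\lambda'')\ge1$. So $\alpha_{n-3}=(p^a,c)$ with $c\in\{3,p-2\}$. If $a=0$, then $\lambda''=(c,1)$, and $\lambda=(c,2,1)$ is $(3,2,1)$ or $\beta_{p+1}$. If $a>0$, then $\lambda''=(p+1,p^{a-1},c)$. Lemma 4.7(i) then gives $c=p-2$ and $\lambda=(p+1,p^{a-1},p-1,1)=\beta_n$, with $n=(a+1)p+1$. ∎

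## 5. Restrictions to maximal imprimitive subgroups

Throughout this section $n\ge5$ and $D=D(\lambda)$ is non-basic.

### 5.1. First reductions

**Proposition 5.1.** *Let $K=S_{n-h,h}$ with $1\le h\le n/2$, or $K=W_{a,b}$ with $a,b\ge2$. Suppose $D$ is tight on $K$. Then either $K=S_{n-1,1}$ and $\lambda\in\mathtt{JS}$, or $K$ is one of $S_{n-2,2}$, $W_{2,n/2}$, $W_{n/2,2}$ and $\lambda\in\mathtt{JS}^{(0)}$.*

*Proof.* For $S_{n-1,1}$, use Lemma 2.1(iii) and (B1). In general, if an even element $x$ commutes with $\hat K$, then it is a scalar on $D$, and so every $\Delta_{ij}x$ annihilates $D$. We may number the points as we wish.

Let $K=S_{n-h,h}$ with $h\ge3$. Take $x=\zeta_X$, where $X$ is an orbit containing $1,3,5$ and none of $2,4,6$. Next let $K=W_{a,b}$ with $a,b\ge3$. Take $x$ to be the sum of the $\zeta_X$ over the blocks $X$, with $1,3,5$ in one block, $2,4$ in a second and $6$ in a third. In both cases $\Delta_{12}\Delta_{34}\Delta_{56}x=u$, contrary to Proposition 4.6.

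For $S_{n-2,2}$, take $x=f_{13}$, where $\{1,3\}$ is the short orbit. For the two remaining wreath products, take the sum of the $f_{ij}$ over all pairs lying in a block. Put $1,3$ in one block, and put $2,4$ in two further blocks for $W_{2,n/2}$, or in the other block for $W_{n/2,2}$. Then $\Delta_{12}\Delta_{34}x$ is $v$ or $2v$, and Proposition 4.5 applies. ∎

### 5.2. Restrictions to $W_{2,b}$

**Proposition 5.2.** *If $n=2b\ge12$ and $D$ is tight on $W_{2,b}$, then $p\mid n-1$ and $\lambda=\beta_n$.*

*Proof.* Consider the unordered pairs $\{J,J'\}$ of disjoint triples whose union is a union of three blocks. Let $x_1$ be the sum of the products $\tau_J\tau_{J'}$ over all such pairs. Let $x_2$ be the sum over those pairs for which $J$ meets all three blocks. Both are scalars on $D$.

Choose points $a_r,a_r'$ for $1\le r\le6$ so that $\{a_{2s-1},a_{2s}\}$ and $\{a'_{2s-1},a'_{2s}\}$ are blocks for $s=1,2,3$. Put $\Delta_r=\Delta_{a_ra_r'}$. For a triple $R\subset\{1,\dots,6\}$, let
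$$u_R=\Big(\prod_{r\in R}\Delta_r\Big)\tau_{\{a_r\,:\,r\in R\}},\qquad\psi(R)=u_Ru_{R^c}.$$
Each $u_R$ is a conjugate of $u$, and $\psi(R)$ depends only on the splitting $\{R,R^c\}$. There are ten splittings.

The operator $\Delta_1\cdots\Delta_6$ kills $\tau_J\tau_{J'}$ unless $J\cup J'$ meets every pair $\{a_r,a_r'\}$. Exactly eight unions of three blocks do so, and each contains an even number of primed points. Applying this operator to $x_1$ and $x_2$, and dividing by $8$, we obtain two relations on $D$:

- the sum of $\psi$ over all ten splittings is zero;
- the sum of $\psi$ over the four splittings that separate each pair of the matching $12|34|56$ is zero.

By conjugation, the second relation holds for every perfect matching of $\{1,\dots,6\}$. Fix a splitting $\{R,R^c\}$, and add this relation over the six matchings between $R$ and $R^c$. Every other splitting occurs exactly twice. Subtracting twice the first relation leaves $4\psi(R)=0$. So the product of two conjugates of $u$ with disjoint supports annihilates $D$.

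Let $X=\{n-5,\dots,n\}$, and let $\mathcal J$ be the ideal of $\mathcal T_X$ generated by a conjugate of $u$. By Proposition 4.6, every irreducible supermodule over $\mathcal T_X/\mathcal J$ is basic. The idempotent $\eta$ is therefore nilpotent modulo $\mathcal J$, so $\eta\in\mathcal J$.

It follows that a conjugate of $u$ in $\mathcal T_{n-6}$ annihilates $\eta D$. By Proposition 4.6 again, all composition factors of the $\mathcal T_{n-k}$-supermodule $\eta D$ are basic. Since $\lambda\in\mathtt{JS}^{(0)}$ by Proposition 5.1, Lemma 4.8 applies. ∎

### 5.3. Restrictions to $W_{b,2}$

**Proposition 5.3.** *Let $n=2b\ge10$, and let $D$ be tight on $W_{b,2}$. Then either $p\mid n-1$ and $\lambda=\beta_n$, or $b=5$ and $p\ge7$.*

*Proof.* By Proposition 5.1, $\lambda\in\mathtt{JS}^{(0)}$. By Lemma 2.1(iii) and Clifford's theorem, $D{\downarrow}_{S_{b,b}}$ is completely reducible, with constituents $D(\mu)\circledast D(\nu)$ and $D(\nu)\circledast D(\mu)$ for some $\mu,\nu\in\mathscr{RP}_p(b)$.

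The element $P_b$ is not a scalar on $D$, since otherwise $u$ would annihilate $D$ by (3.3). So it has two eigenspaces: a multiple $D^+$ of $D(\mu)\circledast D(\nu)$ and a multiple $D^-$ of $D(\nu)\circledast D(\mu)$.

If $\mu$ or $\nu$ is basic, then $\tau_{123}\eta$ annihilates both $D^+$ and $D^-$, and Lemma 4.8 gives the first conclusion. So assume that neither is basic.

Put $Y=m_{b+1}^2=P_{b+1}-P_b$. By Lemma 4.1(ii), $Y$ acts as the square of the last Jucys–Murphy element of the second factor $\mathcal T_{\{b+1,\dots,n\}}$. That factor acts through $D(\nu)$ on $D^+$ and through $D(\mu)$ on $D^-$.

*Claim 1. There are distinct $i,j\in I$ and a central element $\omega\in\mathcal T_{b+1}$ with the following properties:*

- (a) *$\omega=Y-q_j$ on $D^+$, and $\omega=Y-q_i$ on $D^-$;*
- (b) *$\omega P_b$ commutes with $\mathcal T_{b+1}$ on $D$;*
- (c) *$D(\tilde e_i\mu)$ is a composition factor of $\operatorname{Res}_jD(\nu)$, and $D(\tilde e_j\nu)$ is one of $\operatorname{Res}_iD(\mu)$.*

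Let $c$ be the mean of the two eigenvalues of $P_b$. Then $(P_b-c)^2$ is a scalar on $D$, so $Y^2-2(P_{b+1}-c)Y$ commutes with $\mathcal T_{b+1}$. The central element $\sum_{s\le b}m_s^4$ of $\mathcal T_b$ is a scalar on each of $D^\pm$. So it acts on $D$ as $\gamma P_b+\delta$ for some $\gamma,\delta\in\mathbb F$. Hence
$$Y^2-\gamma Y=\sum_{s\le b+1}m_s^4-\gamma P_{b+1}-\delta$$
also commutes with $\mathcal T_{b+1}$. Subtracting gives (b) for $\omega=P_{b+1}-c-\gamma/2$. On $D^\pm$ we have $\omega=Y-q^\pm$, for distinct scalars $q^\pm$.

Let $\Psi:D^+\to D^-$ be the component of $t_b$. It is non-zero because $D$ is irreducible, and it is an odd homomorphism of $\mathcal T_{\{b+2,\dots,n\}}$-supermodules. By (b), $\omega\Psi=\Psi\omega=0$. Hence $q^+=q_j$ and $q^-=q_i$ for some $i,j\in I$, and $\Psi$ yields a non-zero homomorphism $\operatorname{Res}_jD(\nu)\to\operatorname{Res}_iD(\mu)$. Its image has $D(\tilde e_j\nu)$ in its head and $D(\tilde e_i\mu)$ in its socle. This proves Claim 1.

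Let $R_\mu$ be the set of $r\in I$ such that $q_r$ is an eigenvalue of $Y$ on $\omega D^-$. Define $R_\nu$ in the same way from $\omega D^+$. Then $R_\mu$ is empty exactly when $m_b^2$ is a scalar on $D(\mu)$.

For $r\ne i$, we have $r\in R_\mu$ if and only if $\varepsilon_r(\mu)\ge1$. By (B1) and Lemma 3.4(ii), $i\in R_\mu$ implies $\varepsilon_i(\mu)\ge2$, and the converse holds if $i\ne0$. In all cases, (B3) gives $\varepsilon_r(\tilde e_i\mu)\ge1$ for $r\in R_\mu$.

*Claim 2. If $r\in R_\mu$, there is $\xi\in\mathtt{JS}^{(r)}$ with $\tilde e_r\xi=\nu$. Moreover, $r=0$ or $j=\ell$. The same holds with $(\mu,i)$ and $(\nu,j)$ exchanged.*

By (b), $P_b$ commutes with $\mathcal T_{b+1}$ on $\omega D$. So $\omega D^-$ is a $\mathcal T_{b+1}$-supermodule, and its restriction to $\mathcal T_b$ is a multiple of $D(\nu)$. Take a composition factor $D(\xi)$ on which $Y$ has the eigenvalue $q_r$. Then $\xi\in\mathtt{JS}^{(r)}$ and $\tilde e_r\xi=\nu$.

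We have $\varepsilon_r(\nu)=0$, so $r\ne j$. By (c) and $\varepsilon_r(\tilde e_i\mu)\ge1$, some weight of $D(\xi)$ ends in $(r,j,r)$. Now (B4) gives $a_{rj}\le-2$, which proves Claim 2.

*Case 1: $R_\mu$ and $R_\nu$ are both non-empty.* If $0\in R_\mu$, then $\nu\in\mathtt{JS}^{(1)}$ by Lemma 4.1, so $R_\nu$ is empty. Hence $0\notin R_\mu$, and Claim 2 gives $j=\ell$. By symmetry $i=\ell$, a contradiction.

*Case 2: both are empty.* By symmetry we may assume $i\ne0$. Then $\mu\in\mathtt{JS}^{(i)}$ by Lemma 3.4(ii). By (c), $D(\tilde e_i\mu)$ occurs in the restrictions of both $D(\mu)$ and $D(\nu)$. So, by Lemma 3.4(i), $X=m_{b-1}^2$ satisfies $(X-q)^2=X+q$ on it for both $q=q_i$ and $q=q_j$. Subtracting shows that $X$ is a scalar. By Lemma 4.4, $\mu$ is basic, a contradiction.

*Case 3: exactly one is empty, say $R_\nu$.* Let $r\in R_\mu$, and take $\xi$ as in Claim 2. It is non-basic, since $\nu$ is. Both $m_{b+1}^2$ and $m_b^2$ are scalars on $D(\xi)$, so $r=0$ by Lemma 4.4.

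Thus $R_\mu=\{0\}$, $\xi\in\mathtt{JS}^{(0)}$, $\nu\in\mathtt{JS}^{(1)}$ and $j=1$. By (c), $\tilde e_i\mu=\tilde e_1\nu$. Call this partition $\kappa$. Lemma 4.7(ii) applies to $\kappa=\tilde e_1\tilde e_0\xi$.

Suppose $p=3$. Then $i=0$ and $\varepsilon_0(\mu)=\varepsilon_0(\kappa)+1\ge4$. By Lemma 4.1(ii), the joint generalized kernel of $m_{b+1}^2,\dots,m_{b+4}^2$ on $D^-$ is non-zero. Over $\mathcal T_b$ it is a multiple of $D(\nu)$. Adjunction gives $\operatorname{Ind}_0^4D(\nu)\ne0$, so $\varphi_0(\nu)\ge4$. But (B3) gives $\varphi_0(\nu)=3-2\varphi_1(\nu)\le3$, a contradiction.

So $p>3$ and $\varepsilon_2(\kappa)\ge1$. Since $2\notin R_\mu$, we have $i\ne2$ and $\varepsilon_2(\mu)=0$. By (B3), $i$ is adjacent to $2$. As $i\neq j=1$, this gives $i=3$, and so $p\ge7$. Since $3\notin R_\mu$, we have $\varepsilon_3(\mu)=1$.

By (B4), no weight of $D(\mu)$ ends in $(3,2,3)$. Hence no weight of $D(\kappa)$ ends in $(3,2)$, and no weight of $D(\xi)$ ends in $(3,2,1,0)$. By reversal, no weight of $D(\xi)$ begins with $(0,1,2,3)$. Thus $D(4)$ does not occur in $D(\xi){\downarrow}_{S_4}$.

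As $p\ge7$, ordinary branching applies to $\mathcal T_6$, so $D(3,2,1)$ is the only composition factor of $D(\xi){\downarrow}_{S_6}$. If $b\ge6$, every composition factor of $D(\xi){\downarrow}_{S_7}$ is then $D(4,2,1)$. But the restriction of $D(4,2,1)$ contains $D(4,2)$. Therefore $b=5$. ∎

## 6. Restrictions to non-maximal imprimitive subgroups

### 6.1. Subgroups of $S_{n-1,1}$ and $S_{n-2,2}$

**Lemma 6.1.** *Let $m\ge5$, and let $\rho\in\mathscr{RP}_p(m)$ be neither basic nor in $\mathtt{JS}$. If $D(\rho)$ is tight on $K\le S_m$, then $K\ge A_m$.*

*Proof.* By Lemma 2.1, either $D(\rho;\varepsilon)$ is irreducible on $K$, or $K\not\le A_m$ and $E(\rho;\varepsilon)$ is irreducible on $K\cap A_m$. The subgroup in question is primitive by Proposition 5.1.

The labels in Theorem A lie in $\mathtt{JS}$, apart from those for $AGL_3(2)<A_8$ and $M_{12}<A_{12}$. These two cases occur only for $\hat A_m$. Both groups are self-normalizing in $S_m$, so neither has index $2$ in $K$. ∎

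**Proposition 6.2.** *Let $L$ be non-basic, and let $K=\pi(H)$ lie in $S_{n-1,1}$ or $S_{n-2,2}$. If $n=6$, assume that $K$ lies in no conjugate of $S_{4,2}$. Then $L{\downarrow}_K$ is irreducible exactly in cases (i)–(v) of Theorem B and in the first and last rows of Table II.*

*Proof.* Let $D=D(\lambda)$. By Proposition 5.1 we may assume $\lambda\in\mathtt{JS}^{(r)}$, with $r=0$ if $K$ lies in a conjugate of $S_{n-2,2}$. Note that $D(\lambda;0)$ is reducible on $A_n$, whereas $D(\lambda;\pm)$ restricts to $E(\lambda;0)$.

*Case 1: $K=S_{n-1}$ or $A_{n-1}$.* If $r=0$, then $D{\downarrow}_{S_{n-1}}$ is irreducible of the same type as $D$. If $r\ne0$, it is irreducible of type $\mathtt Q$ when $D$ has type $\mathtt M$, and it has two factors of type $\mathtt M$ when $D$ has type $\mathtt Q$. Lemma 2.1 gives exactly (i) and (ii).

*Case 2: $K\le S_{n-2,2}$.* Here $n\ge7$ by Lemma 4.7(iii) and our assumption. By (B1), $D{\downarrow}_{S_{n-2}}$ consists of $1+a_p(\lambda)$ copies of $D(\lambda'')$, whose type is opposite to that of $D$. The supermodule $D(2)$ has dimension $2$ and type $\mathtt Q$. So $D{\downarrow}_{S_{n-2,2}}\cong D(\lambda'')\circledast D(2)$ is irreducible of the same type as $D$.

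Suppose $L{\downarrow}_K$ is irreducible. By Lemma 2.2, $D(\lambda'')$ is tight on the projection of $K$ to $S_{n-2}$. That projection contains $A_{n-2}$, by Lemmas 4.7(ii) and 6.1. Hence $K\ge A_{n-2}$, which leaves five groups.

For $S_{n-2,2}$ and $A_{n-2,2}$, Lemma 2.1 gives exactly (iii) and (v). For $S_{n-2}$ and $A_{n-2}$, Case 1 applied to $\tilde e_0\lambda\in\mathtt{JS}^{(1)}$ gives exactly (iv). For $A_{n-2}\times S_2$ the restriction is reducible, since $t_{n-1}$ is central in $\hat K$ and is not a scalar on $L$.

*Case 3: $K\le S_{n-1}$, and no conjugate of $K$ falls under Case 1 or 2.* Suppose $L{\downarrow}_K$ is irreducible. If $n=5$, then $|K|\le12$, while non-basic modules have dimension at least $4$. So $n\ge6$. The restriction of $L$ to $\hat S_{n-1}\cap G$ is irreducible, with non-basic label $\rho=\tilde e_r\lambda$.

Suppose $K$ is imprimitive on $n-1$ points. Then $\rho\in\mathtt{JS}$ by Proposition 5.1. Lemmas 4.4 and 4.1 give $r=0$ and $\rho\in\mathtt{JS}^{(1)}$. Proposition 5.1 now puts $K$ in a conjugate of $S_{n-2}$, which is excluded. So $K$ is primitive on $n-1$ points, and Theorem A applies.

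In Theorem A(i) we have $G=\hat A_n$ and $a_p(\rho)=0$, so $r=0$ by Case 1. Thus $\rho=\beta_{n-1}$ lies in $\mathtt{JS}^{(1)}$, which forces $p\mid n-1$ by §3.3. Only $p=3$, $\rho=(4,2)$, $\lambda=(4,2,1)$ remains.

In Theorem A(ii) we have $p>5$, and $\lambda$ is $(3,2,1)$, $(4,2)$ or $(4,2,1)$. Only the first lies in $\mathtt{JS}$. We have reached the last and first rows of Table II, and these restrictions are irreducible by Theorem A. ∎

### 6.2. Second basic modules

In this subsection $n=2b\ge8$, $p\mid n-1$ and $L=D(\beta_n;\pm)$. So $\dim L=2^{b-1}(b-2)$. Since $L$ restricts to $E(\beta_n;0)$, the case $G=\hat A_n$ is included.

For $b\ge5$ we have $\beta_b\notin\mathtt{JS}$. Indeed, $\tilde e_0\beta_b=\alpha_{b-1}$, so otherwise $\tau_{123}$ would annihilate $D(\beta_b)$.

**Proposition 6.3.** *For $K\le W=W_{b,2}$, the module $L{\downarrow}_K$ is irreducible if and only if $K=W$, or $K$ has index $2$ in $W$ and $K\ne S_{b,b}$.*

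*Proof.* Write $\operatorname{fix}(gh)-4=(\operatorname{fix}g-2)+(\operatorname{fix}h-2)$ for $(g,h)\in S_b\times S_b$. By Table III, the composition factors of $D(\beta_n){\downarrow}_{S_{b,b}}$ are $D(\beta_b)\boxtimes D(\alpha_b)$ and $D(\alpha_b)\boxtimes D(\beta_b)$, both of type $\mathtt Q$. So $L{\downarrow}_{S_{b,b}}=L_1\oplus L_2$, where $L_1$ is an irreducible summand of the first, $L_2$ is one of the second, and $W$ interchanges them.

On $N=A_b\times A_b$, each $L_i$ splits into two irreducible modules, and these four are pairwise non-isomorphic. One factor $S_b$ swaps the two summands of $L_1$ and fixes those of $L_2$. Hence the dihedral group $W/N$ of order $8$ acts on the four summands in its natural way. For $K\ge N$, irreducibility is equivalent to transitivity on them, and this gives the stated groups.

It remains to show that irreducibility forces $K\ge N$.

If $b=4$, then $|K|\ge256$, so $[W:K]\le4$. The core of $K$ then contains an element of order $3$. A normal subgroup of $W$ with such an element contains $N$.

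Let $b\ge5$. Then $K\not\le S_{b,b}$, and $L_1$ is irreducible on $K_0=K\cap S_{b,b}$. By Lemmas 2.2 and 6.1, the first projection of $K_0$ contains $A_b$. So does the second, which is conjugate to it. By Goursat's lemma, either $K_0\ge N$, or $K_0$ is the graph of an isomorphism between its projections.

Assume the latter. Then $b\ne6$, because $6!<64^2=(\dim L_1)^2$ for $b=6$. So after conjugation $K_0$ lies in the diagonal copy of $S_b$. Put $i'=i+b$. The element $x=\sum_{i<j\le b}t_{ij}t_{i'j'}$ commutes with $\hat K_0$, so
$$\Delta_{12}x=2t_{12}t_{1'2'}+\sum_{2<s\le b}(t_{1s}-t_{2s})(t_{1's'}-t_{2's'})$$
annihilates $L_1$. The second factor of $\mathcal T_b\otimes\mathcal T_b$ acts on $L_1$ through the basic supermodule, so $t_{1's'}-t_{2's'}=t_{1'2'}$ there. By (4.2), $\Delta_{12}x$ acts as $f_{12}t_{12}t_{1'2'}$, with $f_{12}$ formed in $\mathcal T_b$. Thus $f_{12}$ annihilates $D(\beta_b)$, contrary to Lemma 4.4. ∎

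**Proposition 6.4.** *For $K\le W=W_{2,b}$, the module $L{\downarrow}_K$ is irreducible if and only if $K=W$.*

*Proof.* The elements $c_j=t_{2j-1,2j}$ generate a Clifford superalgebra $\mathcal C_b$. By (3.1), the elements $s_j=\sqrt{-1}\,t_{2j-1,2j+1}t_{2j,2j+2}$ satisfy the Coxeter relations of $S_b$ and permute the $c_j$ accordingly. So $\mathcal T_W$ is the Sergeev superalgebra $S_b\ltimes\mathcal C_b$.

By [K, §13.2], this is isomorphic to $\mathcal T_b\otimes\mathcal C_b$, with $s_j$ corresponding to $t_j\otimes(c_{j+1}-c_j)/\sqrt{-2}$. The unique irreducible $\mathcal C_b$-supermodule $U$ has dimension $2^{\lceil b/2\rceil}$, and it has type $\mathtt Q$ exactly when $b$ is odd. The elements $(c_{j+1}-c_j)/\sqrt2$ define on $U$ a $\mathcal T_b$-action with basic composition factors.

Let $h\in S_b$ have odd order prime to $p$. The Brauer character of $V\boxtimes U$ at $h$ is $\chi_V(h)\phi(h)\dim U$. By Table III, that of $D(\beta_n)$ is $2^b\phi(h)^2(\operatorname{fix}h-2)$. Since $\phi(h)\ne0$, linear independence of Brauer characters shows that $D(\beta_b)\circledast U$ is the only composition factor of $D(\beta_n){\downarrow}_W$. It has type $\mathtt M$ and dimension $\dim L$. So $L{\downarrow}_W\cong D(\beta_b)\circledast U$ is irreducible.

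The Brauer character of $L{\downarrow}_W$ is half that of $D(\beta_n){\downarrow}_W$, so it vanishes off the lifts of elements of odd order. It is therefore fixed by every linear character of $W$ of order $2$. Hence $L$ is reducible on every subgroup of index $2$ in $W$.

Now let $L{\downarrow}_K$ be irreducible. If $b=4$, then $|K|\ge256>|W|/2$, so $K=W$. Let $b\ge5$. By Lemmas 2.2 and 6.1, the image of $K$ in $S_b$ contains $A_b$. So $K\cap S_2^b$ is an $A_b$-submodule of $\mathbb F_2^b$. It either contains all vectors of even weight or has order at most $2$.

In the first case $K\ge[W,W]$. As $W/[W,W]$ is a Klein four-group, the previous paragraph gives $K=W$.

In the second case, the last term $N$ of the derived series of $K$ is isomorphic to $A_b$ or $\hat A_b$. The stabilizer of a block in $N$ is $A_{b-1}$ or $\hat A_{b-1}$, which has no subgroup of index $2$. So $N$ has two orbits of length $b$, and $K$ lies in a conjugate of $W_{b,2}$. This contradicts Proposition 6.3, since $|K|\le2\cdot b!$. ∎

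### 6.3. Two small modules

**Proposition 6.5.** *Let $p\ge5$, $L=D((3,2,1);\pm)$, and let $K$ lie in $S_{4,2}$, $W_{2,3}$ or $W_{3,2}$. Then $L{\downarrow}_K$ is irreducible if and only if $K$ is conjugate to one of*
$$S_{4,2},\quad S_{4,1,1},\quad A_{4,2},\quad W_{2,2}\times S_2,\quad W_{2,3},\quad W_{3,2},$$
*or is one of the two subgroups of index $2$ in $W_{3,2}$ other than $S_{3,3}$.*

*Proof.* By (B1), $\dim L=4$. The $M_i$ annihilate the complex supermodule labelled $(3,2,1)$, and $(3,2,1)$ is the only partition of $6$ in $\mathtt{JS}^{(0)}$. So $L$ is the reduction of a complex module of degree $4$.

By the character table of $\hat S_6$, its character $\chi$ has $|\chi|^2=16,1,4,3$ on the cycle types $(1^6),(3,1^3),(3^2),(3,2,1)$. It vanishes on the other types occurring in $K$. As $p\nmid|K|$, the restriction is irreducible exactly when
$$|K|=16+n_3+4n_{33}+3n_{321},$$
where the $n$'s count the elements of $K$ of the three non-trivial types. In that case $|K|\ge16$ and $4$ divides $|K|$.

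The groups $S_{4,2}$ and $W_{2,3}$ have order $48$. Their Sylow $2$-subgroups are conjugate to $W_{2,2}\times S_2$ and satisfy the equation, so both groups do too. A subgroup of order $24$ in $W_{2,3}$ has $n_{33}=8$ and fails. One in $S_{4,2}$ has $n_3=8$, and it qualifies exactly when $n_{321}=0$. This gives $S_{4,1,1}$ and $A_{4,2}$.

The group $W_{3,2}$ has order $72$ and has no subgroup of order $24$, because a Sylow $2$-subgroup acts irreducibly on $A_3\times A_3$. A subgroup of order $36$ has $n_3=n_{33}=4$. It qualifies exactly when $n_{321}=0$, that is, when it is not $S_{3,3}$. ∎

**Proposition 6.6.** *Let $p\ge5$, and let $L$ have label $\lambda=(4,3,2,1)$. Then $L$ is reducible on $\hat W_{2,5}\cap G$. If $p\ge7$ and $K\le W_{5,2}\cap\pi(G)$, then $L{\downarrow}_K$ is irreducible if and only if $K=W_{5,2}\cap\pi(G)$.*

*Proof.* Let $D=D(\lambda)$, which has type $\mathtt M$. Four applications of (B1) show that $D{\downarrow}_{S_6}$ consists of four copies of $D(4,2)$ and two copies of $D(3,2,1)$. These have dimensions $20$ and $8$; the first has defect zero also for $p=5$. So $\dim D=96$ and $\dim E(\lambda;\pm)=48$. As $|W_{2,5}\cap A_{10}|=1920<48^2$, Lemma 2.1 gives the first assertion.

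Let $p\ge7$, so that $\mathcal T_5$ is semisimple. The supermodule $D(4,1)$ occurs in $D{\downarrow}_{S_5}$. By Lemma 4.1(ii), it is paired in $D{\downarrow}_{S_{5,5}}$ with a supermodule carrying the remaining residues of $\lambda$, namely $D(3,2)$. Thus $D(4,1)\circledast D(3,2)$ and $D(3,2)\circledast D(4,1)$ both occur. They have type $\mathtt M$ and dimension $48$, so they exhaust $D$. They are interchanged by $W_{5,2}$, and so $L$ is irreducible on $W_{5,2}\cap\pi(G)$.

Suppose $E(\lambda;\pm)$ is irreducible on $K\le W_{5,2}\cap A_{10}$. Then $K$ is transitive, and $K_0=K\cap A_{5,5}$ is irreducible on a module of dimension $24$. So $|K_0|\ge576$. The two projections of $K_0$ are conjugate. If they did not contain $A_5$, they would have order at most $20$ or be point stabilizers $S_4$, giving $|K_0|\le400$ or $|K_0|\le288$.

By Goursat's lemma, $K_0\ge A_5\times A_5$. The quotient of $W_{5,2}\cap A_{10}$ by this subgroup is cyclic of order $4$, so transitivity gives $K=W_{5,2}\cap A_{10}$.

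Finally, if $D(\lambda;0)$ is irreducible on $K\le W_{5,2}$, then $K\not\le A_{10}$ and $E(\lambda;\pm)$ is irreducible on $K\cap A_{10}$. Hence $K=W_{5,2}$. ∎

## 7. Proof of Theorem B

Put $K=\pi(H)$. In cases (i)–(vi) and in Table I, the group $K$ contains a product of two disjoint transpositions. Its lifts square to $z$, so $H=\hat K$. It therefore suffices to determine $K$.

The listed restrictions are irreducible by the results of Section 6. Conversely, suppose $L{\downarrow}_K$ is irreducible. Up to conjugacy, $K$ lies in some $S_{n-h,h}$ or $W_{a,b}$, and $D(\lambda)$ is tight on that group. By Proposition 5.1, the group is $S_{n-1,1}$, $S_{n-2,2}$, $W_{2,n/2}$ or $W_{n/2,2}$, and $\lambda\in\mathtt{JS}^{(0)}$ in the last three cases.

Suppose $n=6$ and $K$ lies in a conjugate of $S_{4,2}$, $W_{2,3}$ or $W_{3,2}$. Then $\lambda=(3,2,1)$ and $p\ge5$ by Lemma 4.7(iii). Since $D(\lambda;\pm)$ restricts to $E(\lambda;0)$, Proposition 6.5 covers both choices of $G$. Its first three groups give (iii)–(v), and $W_{2,2}\times S_2$ gives the third row of Table II. The others give (vi) if $p=5$, where $\lambda=\beta_6$. If $p\ge7$, they give the first two rows of Table I and the second row of Table II.

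In every other case with $K\le S_{n-1,1}$ or $K\le S_{n-2,2}$, Proposition 6.2 applies.

There remains the case where $n=2b\ge8$ and $K$ lies in $W_{2,b}$ or $W_{b,2}$. If $p\mid n-1$ and $\lambda=\beta_n$, then Propositions 6.3 and 6.4 give (vi). Otherwise $b\le5$ by Propositions 5.2 and 5.3. Now $(5,2,1)=\beta_8$ for $p=7$, and $(4,3,2,1)=\beta_{10}$ for $p=3$. So Lemma 4.7(iii) leaves only $\lambda=(4,3,2,1)$ with $p\ge5$. Proposition 6.6 excludes $W_{2,5}$, and Proposition 5.3 then gives $p\ge7$. By Proposition 6.6, we are in the last two rows of Table I. ∎

## References

[A] M. Aschbacher, On the maximal subgroups of the finite classical groups, *Invent. Math.* 76 (1984), 469–514.

[BK1] J. Brundan and A. Kleshchev, Representations of the symmetric group which are irreducible over subgroups, *J. Reine Angew. Math.* 530 (2001), 145–190.

[BK2] J. Brundan and A. Kleshchev, Hecke–Clifford superalgebras, crystals of type $A_{2\ell}^{(2)}$ and modular branching rules for $\hat S_n$, *Represent. Theory* 5 (2001), 317–403.

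[KW] P. Kleidman and D. Wales, The projective characters of the symmetric groups that remain irreducible on subgroups, *J. Algebra* 138 (1991), 440–478.

[K] A. Kleshchev, *Linear and Projective Representations of Symmetric Groups*, Cambridge University Press, 2005.

[KMT1] A. Kleshchev, L. Morotti and P. H. Tiep, Irreducible restrictions of representations of symmetric and alternating groups in small characteristics, *Adv. Math.* 369 (2020); arXiv:1903.09854.

[KMT2] A. Kleshchev, L. Morotti and P. H. Tiep, Irreducible restrictions of spin representations of symmetric and alternating groups, arXiv:2510.08223.

[KS] A. Kleshchev and J. Sheth, Representations of the alternating group which are irreducible over subgroups, *Proc. London Math. Soc.* 84 (2002), 194–212.

[KT1] A. Kleshchev and P. H. Tiep, On restrictions of modular spin representations of symmetric and alternating groups, *Trans. Amer. Math. Soc.* 356 (2004), 1971–1999.

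[KT2] A. Kleshchev and P. H. Tiep, Small-dimensional projective representations of symmetric and alternating groups, *Algebra Number Theory* 6 (2012), 1773–1816.

[P] A. Phillips, Restricting modular spin representations of symmetric and alternating groups to Young-type subgroups, *Proc. London Math. Soc.* 89 (2004), 623–654.

[Sa] J. Saxl, The complex characters of the symmetric groups that remain irreducible in subgroups, *J. Algebra* 111 (1987), 210–219.

[Sc] L. Scott, Representations in characteristic $p$, *Proc. Sympos. Pure Math.* 37 (1980), 319–331.

[St] J. Stembridge, Shifted tableaux and the projective representations of symmetric groups, *Adv. Math.* 74 (1989), 87–134.

[W] D. Wales, Some projective representations of $S_n$, *J. Algebra* 61 (1979), 37–57.
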